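\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The number of moduli of homogeneous bounded domains]{Homogeneous bounded domains\\ depend on quadratically many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the number of moduli of homogeneous bounded domains in $\CC^n$: this number lies between $n^2-O(n^{3/2})$ and $28n^2$. The growth is quadratic for homogeneous convex cones as well. Both upper bounds follow from a uniform estimate for the dimension of the set of representations of a real biquadratic form as a sum of $m$ squares.
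\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A bounded domain in $\CC^n$ is \emph{homogeneous} if its holomorphic automorphisms act on it transitively. \'E. Cartan \cite{C} listed such domains for $n\le 3$ and found all of them to be symmetric. Pyatetskii-Shapiro discovered that non-symmetric examples exist for $n\ge 4$ and that, starting with $n=7$, there are continuous families of pairwise inequivalent ones (see \cite{P-S}). By \cite{VGP-S}, every homogeneous bounded domain is biholomorphic to a homogeneous Siegel domain, and by \cite{Naj} the same holds for every homogeneous Kobayashi-hyperbolic manifold. This reduces the classification to algebra. A parallel reduction for homogeneous convex cones is due to Vinberg \cite{V}.

The resulting algebraic problem has been solved in low dimensions (see \cite{KT}), but a complete list is not to be expected. Already for cones of rank three, deciding which numerical invariants occur is the open problem of Hurwitz on identities
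\begin{equation}\label{hurwitz}
(x_1^2+\dots+x_p^2)(y_1^2+\dots+y_q^2)=f_1(x,y)^2+\dots+f_m(x,y)^2
\end{equation}
with real bilinear forms $f_k$ (see \cite{Nas}). One can still ask how large the classification is, that is, \emph{on how many parameters a homogeneous bounded domain in $\CC^n$ can depend}. For $n$-dimensional complex Lie algebras this question was answered by Neretin \cite{Ner}, the number being $\frac{2}{27}n^3+O(n^{8/3})$.

For homogeneous domains, to our knowledge, even the exponent has not been known. A domain is encoded by a solvable Lie algebra of dimension $2n$ with additional structure, and counting structure constants gives the upper bound $O(n^3)$. In the other direction, for $m\ge pq$ the identities (\ref{hurwitz}), taken up to rotations of $(f_1,\dots,f_m)$, form a convex body of dimension $\binom p2\binom q2$ (see \cite{Pa}, \cite{T}, \cite{CW}), and this leads to families of quadratic size. Much less is known when $m$ is small compared with $pq$, which is where larger families could occur.

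We show that they do not. By a \emph{family} of subsets of a real vector space $V$ we mean a semialgebraic set in $T\times V$, with $T$ semialgebraic. Its \emph{members} are the fibres over the points of $T$, and its \emph{number of parameters} is $\dim T$. Let $\mu(n)$ be the supremum of the numbers of parameters of families of pairwise non-biholomorphic homogeneous Siegel domains in $\CC^n$.

\begin{theorem}\label{main}
One has
$$
n^2-O(n^{3/2})\le\mu(n)\le 28n^2.
$$
Moreover, there is a single family of subsets of $\CC^n$ with at most $28n^2$ parameters that has all homogeneous Siegel domains in $\CC^n$ among its members.
\end{theorem}

Define $\nu(N)$ in the same way, using families of pairwise linearly inequivalent homogeneous convex cones in $\RR^N$.

\begin{theorem}\label{cones}
One has
$$
\tfrac14N^2-O(N^{3/2})\le\nu(N)\le 6N^2.
$$
\end{theorem}

Thus the exponent equals $2$ in both problems. We do not determine the leading coefficients. In particular, we do not know whether $\mu(n)/n^2$ tends to $1$.

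The main content of these theorems is the upper bounds, which rest on the following fact about sums of squares.

\begin{theorem}\label{sos}
Let $x=(x^1,\dots,x^s)$, $y=(y^1,\dots,y^s)$ with $x^\kappa\in\RR^{p_\kappa}$, $y^\kappa\in\RR^{q_\kappa}$, and let $\cB$ be the space of real bilinear forms $\sum_\kappa b_\kappa(x^\kappa,y^\kappa)$. Then for every polynomial $F(x,y)$ and every $m\ge1$ the set
$$
\Sigma_m(F):=\{(f_1,\dots,f_m)\in\cB^m: f_1^2+\dots+f_m^2=F\}
$$
has dimension at most $6m^2+\sum_\kappa(p_\kappa^2+q_\kappa^2)$.
\end{theorem}

Since (\ref{hurwitz}) forces $p,q\le m$, it follows that the Hurwitz identities of any given size $[p,q,m]$ depend on at most $8m^2$ parameters, although they have $pqm$ coefficients. The order $m^2$ is attained (see (\ref{realdim})).

Theorem \ref{sos} is proved in Section \ref{proofsos}. It cannot be obtained by linearizing the equation at an arbitrary solution, because the linearization may have too many solutions (see Remark \ref{signs}). Instead, we attach to the span of the forms $f_k$ its optimal filtration in the sense of geometric invariant theory and linearize only in the directions that respect this filtration. The number of such directions is then bounded by a Hilbert--Schmidt norm. In Section \ref{proofmain} we show that the structure constants of a homogeneous cone are found by solving a sequence of equations of the form $\sum f_k^2=F$, and we complete the proof of Theorem \ref{main}. The lower bound in Theorem \ref{cones} is obtained in the appendix.

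\section{Preliminaries on Homogeneous Cones, Siegel Domains\\ and Semialgebraic Sets}\label{prelim}

Throughout, a \emph{cone} is a non-empty open convex cone $\Omega\subset\RR^k$ containing no lines. It is \emph{homogeneous} if the group $G(\Omega)$ of its linear automorphisms is transitive on it. We will use Ishi's matrix form of Vinberg's theory (see \cite{Is} and \cite[Section 3.2]{GI}).

\begin{theorem}\label{ishi}
For every homogeneous cone there are positive integers $n_1,\dots,n_r$ and linear spaces $V_{lk}$ of real $n_l\times n_k$ matrices, $1\le k<l\le r$, such that
\begin{itemize}
\item[(i)] $AB\in V_{lj}$ for $A\in V_{lk}$, $B\in V_{kj}$, $j<k<l$,
\item[(ii)] $XB^T\in V_{lk}$ for $X\in V_{lj}$, $B\in V_{kj}$, $j<k<l$,
\item[(iii)] $AA^T$ is a scalar matrix for $A\in V_{lk}$,
\end{itemize}
and the cone is linearly equivalent to the set of all matrices $TT^T$. Here $T$ runs over the lower block-triangular matrices with diagonal blocks $t_lI_{n_l}$, $t_l>0$, and blocks $T_{lk}\in V_{lk}$ below the diagonal. The dimension of the cone is $r+\sum\dim V_{lk}$.
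\end{theorem}

Let $\Omega\subset\RR^k$ be a cone and $h:\RR^l\to\RR^k$ a quadratic map with $h(u)\in\overline\Omega\setminus\{0\}$ for $u\ne0$. We call the pair $(\Omega,h)$ \emph{transitive} if $\Omega$ is an orbit of the group of those $A\in G(\Omega)$ for which there is $B\in\GL_l(\RR)$ with
\begin{equation}\label{assoc}
Ah(u)=h(Bu)\quad\hbox{for all }u.
\end{equation}
The following construction goes back to \cite{V}.

\begin{lemma}\label{coneover}
If $(\Omega,h)$ is transitive, then
$$
K(\Omega,h):=\{(t,u,x)\in\RR\times\RR^l\times\RR^k:\ t>0,\ x-h(u)/t\in\Omega\}
$$
is a homogeneous cone.
\end{lemma}

\begin{proof}
The set $K=K(\Omega,h)$ is open and invariant under dilations. It is convex because
$$
\frac{h(u)}{t}+\frac{h(u')}{t'}-\frac{h(u+u')}{t+t'}=\frac{tt'}{t+t'}\,h\Bigl(\frac ut-\frac{u'}{t'}\Bigr)\in\overline\Omega .
$$
If $K$ contains a line with direction $(t,u,x)$, then $t=0$, and by convexity $x_0+\lambda x-\lambda^2h(u)\in\Omega$ for all $x_0\in\Omega$, $\lambda\in\RR$. This gives $u=0$ and then $x=0$. Finally, write $h(\cdot,\cdot)$ for the polarization of $h$. The dilations and the maps
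\begin{equation}\label{autK}
(t,u,x)\mapsto(t,u+tu_0,x+2h(u,u_0)+th(u_0)),\qquad (t,u,x)\mapsto(t,Bu,Ax),
\end{equation}
with $A,B$ as in (\ref{assoc}), preserve $K$ and generate a transitive group.
\end{proof}

Now suppose that $\RR^l=\CC^{n-k}$, where $1\le k\le n$, and that the components of $h$ are Hermitian forms. Then
$$
S(\Omega,h):=\{(z,w)\in\CC^k\times\CC^{n-k}:\Im z-h(w)\in\Omega\}
$$
is a \emph{Siegel domain}. We call it \emph{homogeneous} if $(\Omega,h)$ is transitive with complex-linear maps $B$ in (\ref{assoc}). By \cite{VGP-S} (see also \cite{P-S}), up to biholomorphism the homogeneous Siegel domains are exactly the homogeneous bounded domains. Their equivalence is described by \cite[Theorem 11]{KMO}:

\begin{theorem}\label{kmo}
Two Siegel domains $S(\Omega,h)$, $S(\Omega',h')$ are biholomorphic if and only if there are a real-linear isomorphism $A$ and a complex-linear isomorphism $B$ such that $A\Omega=\Omega'$ and $Ah(w)=h'(Bw)$ for all $w$.
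\end{theorem}

We will also need some standard facts on semialgebraic sets (see \cite[Chapter 2]{BCR} and \cite[Chapters 4 and 6]{D}). Sets defined from semialgebraic data by first-order formulas are semialgebraic. A semialgebraic map $X\to Y$ does not increase dimension, and if its fibres have dimension at most $e$, then $\dim X\le\dim Y+e$. A semialgebraic equivalence relation on $X$ has a semialgebraic set of representatives. If all the classes have dimension at most $e$, this set has dimension at least $\dim X-e$.

\section{Proof of Theorem \ref{sos}}\label{proofsos}

Let $P=\bigoplus P_\kappa$ and $Q=\bigoplus Q_\kappa$ be the spaces of linear forms in $x$ and in $y$. We declare the coordinate functions $x_i\in P$ and $y_j\in Q$ to be orthonormal. Then $\cB=\bigoplus P_\kappa\otimes Q_\kappa\subset P\otimes Q$, and we view the elements of $\cB$ also as block-diagonal matrices. The group
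$$
G:=\prod_\kappa\GL(P_\kappa)\times\GL(Q_\kappa),\qquad\dim G=\sum_\kappa(p_\kappa^2+q_\kappa^2),
$$
acts on polynomials by linear changes of variables and preserves $\cB$. Its Lie algebra consists of pairs of block-diagonal matrices and carries the Hilbert--Schmidt inner product.

For a subspace $W\subset\cB$ of dimension $\ell\ge1$ with orthonormal basis $f_1,\dots,f_\ell$, set
$$
\rho(W):=\Bigl(\sum_k f_kf_k^T,\ \sum_k f_k^Tf_k\Bigr).
$$
Both components are positive semidefinite, block-diagonal and of trace $\ell$. If $v\in\Lambda^\ell\cB$ is the exterior product of any basis of $W$ and $X$ is a symmetric element of the Lie algebra of $G$, then
\begin{equation}\label{moment}
\langle Xv,v\rangle/|v|^2=\sum_k\langle Xf_k,f_k\rangle=\langle X,\rho(W)\rangle .
\end{equation}

A pair $\beta=(a,b)$ of diagonal matrices, with entries $a_i$ and $b_j$, defines a grading $\cB=\bigoplus_t\cB_t$, in which $x_i\otimes y_j$ has weight $a_i+b_j$. Put $\cB_{\ge t}:=\bigoplus_{t'\ge t}\cB_{t'}$. Let $\ini_\beta W$ be the sum over $t$ of the projections of $W\cap\cB_{\ge t}$ to $\cB_t$. This is a graded subspace of dimension $\ell$. Let $G_\beta$ be the centralizer of $\beta$ in $G$. It preserves the grading, and it is the product of the general linear groups of the eigenspaces of $a$ in the spaces $P_\kappa$ and of $b$ in the spaces $Q_\kappa$. Note that $\rho(W)$ commutes with $\beta$ whenever $W$ is graded.

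\medskip
{\bf Step 1. The filtration.} The next lemma is a case of the instability theory of Kempf, Kirwan and Ness \cite{Ke}, \cite{Ki}, \cite{Nes} (see \cite{BL} for real groups). We include the short argument.

\begin{lemma}\label{optimal}
There is a finite set of diagonal pairs $\beta$ with the following property. For every $\ell$-dimensional subspace $W\subset\cB$ one can find $g\in G$ and $\beta$ in this set such that the closure of the $G_\beta$-orbit of $\ini_\beta(gW)$ in the Grassmannian contains a subspace $W_\infty$ with $\rho(W_\infty)=\beta$.
\end{lemma}

\begin{proof}
The exterior products of monomials form an orthonormal basis $\{e_I\}$ of $\Lambda^\ell\cB$. A diagonal pair $X$ acts on $e_I$ by the scalar $\langle\alpha_I,X\rangle$, for a certain diagonal pair $\alpha_I$. For $u=\sum u_Ie_I\ne0$, let $\Delta(u)$ be the convex hull of $\{\alpha_I:u_I\ne0\}$, and let $\beta(u)$ be the point of $\Delta(u)$ nearest to the origin. There are only finitely many such points, and they form the required set.

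Let $v$ be the exterior product of a basis of $W$. Choose $g$ to maximize $|\beta(gv)|$, replace $W,v$ by $gW,gv$, and put $\beta:=\beta(v)$. Then $\Delta(v)$ contains $\beta$ and lies in the half-space $\{\alpha:\langle\alpha,\beta\rangle\ge|\beta|^2\}$. Hence, in the decomposition of $v$ into eigenvectors of $\beta$, the lowest component $v_0$ has eigenvalue $|\beta|^2$. This component is the exterior product of a basis of $W_0:=\ini_\beta W$.

For $h\in G_\beta$ the lowest component of $hv$ is $hv_0$, so $\Delta(hv)$ lies in the same half-space. The only point of this half-space of norm at most $|\beta|$ is $\beta$. By maximality, $\beta\in\Delta(hv)$, and therefore
\begin{equation}\label{semistable}
\beta\in\Delta(hv_0)\quad\hbox{for all }h\in G_\beta .
\end{equation}

Define $\chi(h):=\prod|\det h_E|^{\beta_E}$. Here the product is over the factors $\GL(E)$ of $G_\beta$, and $\beta_E$ is the eigenvalue of $\beta$ on $E$. We claim that
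$$
\psi(h):=\log|hv_0|-\log\chi(h)
$$
is bounded below on $G_\beta$. Write $h=o'\exp(X)\,o$, with $o,o'\in G_\beta$ orthogonal and $X$ diagonal. Then $\chi(h)=e^{\langle\beta,X\rangle}$ and
$$
|hv_0|\ge\max_I|(ov_0)_I|\,e^{\langle\alpha_I,X\rangle}.
$$
Fix an orthogonal $o_0\in G_\beta$. By (\ref{semistable}), for each $X$ there is $I$ with $(o_0v_0)_I\ne0$ and $\langle\alpha_I,X\rangle\ge\langle\beta,X\rangle$. The non-zero coordinates of $o_0v_0$ stay away from zero when $o_0$ is replaced by a nearby $o$. The claim now follows from the compactness of the orthogonal group.

Give $G_\beta$ the right-invariant Riemannian metric defined by the inner product on its Lie algebra. By (\ref{moment}), the gradient of $\psi$ at $h$ has norm $|\rho(hW_0)-\beta|$. A smooth function that is bounded below on a complete Riemannian manifold has points with arbitrarily small gradient. Thus $\rho(h_\nu W_0)\to\beta$ for some sequence $h_\nu\in G_\beta$, and we let $W_\infty$ be a limit point of the subspaces $h_\nu W_0$.
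\end{proof}

\medskip
{\bf Step 2. The linearized equation.} Given $\beta$ and a sequence of weights $w=(w_1,\dots,w_\ell)$, set $\cL_w:=\cB_{\ge w_1}\times\dots\times\cB_{\ge w_\ell}$. For $f\in\cL_w$ define
$$
\cN(f):=\Bigl\{\delta\in\cL_w:\ \sum_kf_k\delta_k=0\Bigr\},
$$
where the products are products of polynomials. This is the kernel of the differential at $f$ of the map $f\mapsto\sum f_k^2$ on $\cL_w$. The function $\dim\cN(f)$ is upper semicontinuous. The following estimate is the key to the proof.

\begin{lemma}\label{trace}
Let $f_k\in\cB_{w_k}$, $k=1,\dots,\ell$, be an orthonormal basis of a subspace $W$ with $\rho(W)=\beta=(a,b)$. Then $\dim\cN(f)\le5\ell^2$.
\end{lemma}

\begin{proof}
The map $\delta\mapsto\omega:=\sum f_k\otimes\delta_k$ identifies $\cL_w$ with
$$
E:=\bigoplus_k f_k\otimes\cB_{\ge w_k}\subset(P\otimes Q)\otimes(P\otimes Q).
$$
Let $\pi$ be the orthogonal projection onto $E$. Let $\tau_P$ and $\tau_Q$ be the involutions interchanging the two copies of $P$ and the two copies of $Q$, respectively. The polynomial $\sum f_k\delta_k$ vanishes exactly when the image of $\omega$ in $S^2P\otimes S^2Q$ does, that is, when
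\begin{equation}\label{symm}
\omega+\tau_P\omega+\tau_Q\omega+\tau_P\tau_Q\omega=0 .
\end{equation}

The conditions $\delta_k\perp W$, $k=1,\dots,\ell$, define a subspace $\cN'\subset\cN(f)$ of codimension at most $\ell^2$. For $\delta\in\cN'$ the tensor $\tau_P\tau_Q\omega=\sum\delta_k\otimes f_k$ is orthogonal to $E$. Applying $\pi$ to (\ref{symm}), we see that the symmetric operator $\pi\tau_P\pi+\pi\tau_Q\pi$ equals $-1$ on $\cN'$. Hence, in terms of the Hilbert--Schmidt norm,
$$
\dim\cN'\le\bigl(\|\pi\tau_P\pi\|+\|\pi\tau_Q\pi\|\bigr)^2 .
$$
It suffices to show that both norms are at most $\ell$. By symmetry we only consider the first one.

Write $f_k=\sum_ix_i\otimes u_{ki}$ with $u_{ki}\in Q$, and let $Q(t)$ be the eigenspace of $b$ with eigenvalue $t$. Since $f_k\in\cB_{w_k}$ and $\rho(W)=\beta$, we have
\begin{equation}\label{marginal}
u_{ki}\in Q(w_k-a_i),\qquad\sum_{k,i}u_{ki}u_{ki}^T=b .
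\end{equation}
The tensors $\varepsilon_{kij}:=f_k\otimes(x_i\otimes y_j)$, with $x_i\otimes y_j\in\cB$ and $a_i+b_j\ge w_k$, form an orthonormal basis of $E$. Direct computation gives
$$
\langle\tau_P\varepsilon_{kij},\varepsilon_{k'i'j'}\rangle=
\begin{cases}\langle u_{ki'},u_{k'i}\rangle&\hbox{if }j=j',\\ 0&\hbox{if }j\ne j'.\end{cases}
$$
Suppose that this entry is non-zero. By (\ref{marginal}), the numbers $w_k-a_{i'}$ and $w_{k'}-a_i$ then have a common value $t$. Adding the inequalities $a_i+b_j\ge w_k$ and $a_{i'}+b_j\ge w_{k'}$, we obtain $b_j\ge t$. Thus, for given $k,i,k',i'$, at most
$$
n(t):=\#\{j:b_j\ge t\}
$$
values of $j$ contribute.

Let $J_t:=\{(k,i):w_k-a_i=t\}$. By (\ref{marginal}),
$$
\sum_{(k,i'),(k',i)\in J_t}\langle u_{ki'},u_{k'i}\rangle^2=\Bigl\|\sum_{(k,i)\in J_t}u_{ki}u_{ki}^T\Bigr\|^2=t^2\dim Q(t).
$$
The numbers $b_j$ are non-negative and add up to $\ell$, so $b_j\,n(b_j)\le\ell$ for every $j$. Therefore
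$$
\|\pi\tau_P\pi\|^2\le\sum_tn(t)\,t^2\dim Q(t)=\sum_jb_j^2\,n(b_j)\le\ell\sum_jb_j=\ell^2,
$$
as required.
\end{proof}

\begin{lemma}\label{degenerate}
Let $W,g,\beta$ be as in Lemma \ref{optimal}. Suppose that $f\in\cL_w$ is such that the components $f_k^0\in\cB_{w_k}$ of the forms $f_k$ form a basis of $\ini_\beta(gW)$. Then $\dim\cN(f)\le5\ell^2$.
\end{lemma}

\begin{proof}
Put $f_k(\lambda):=e^{\lambda w_k}\exp(-\lambda\beta)f_k$. The substitution $\delta_k\mapsto e^{-\lambda w_k}\exp(-\lambda\beta)\delta_k$ maps $\cN(f)$ isomorphically onto $\cN(f(\lambda))$, and $f(\lambda)\to f^0$ as $\lambda\to+\infty$. Hence $\dim\cN(f)\le\dim\cN(f^0)$.

The latter dimension does not change if $G_\beta$ acts on $f^0$. Neither does it change if the forms $f_k^0$ of any one weight are replaced by another basis of their span, since one can apply the inverse transposed substitution to the corresponding $\delta_k$. By a sequence of such changes we make $f^0$ converge to a homogeneous orthonormal basis of $W_\infty$. It remains to use semicontinuity and Lemma \ref{trace}.
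\end{proof}

\medskip
{\bf Step 3. Counting parameters.} Let $f\in\Sigma_m(F)$ be non-zero, let $W$ be the span of its components, and put $\ell:=\dim W$. Choose $g$ and $\beta$ by Lemma \ref{optimal}, and consider the surjection
$$
\theta:\RR^m\to gW,\qquad\theta(c):=\sum_kc_k\,gf_k .
$$
The subspaces $\theta^{-1}(\cB_{\ge t})$ form a flag containing $\ker\theta$. Choose an orthonormal basis of $\RR^m$ adapted to this flag whose last $m-\ell$ vectors span $\ker\theta$. The images of the first $\ell$ vectors form a tuple $f'\in\cL_w$ that satisfies the assumption of Lemma \ref{degenerate}, for some $w$. Since the basis is orthonormal, there is an orthogonal $m\times m$ matrix $O$ with
\begin{equation}\label{normalform}
gf=O\cdot(f'_1,\dots,f'_\ell,0,\dots,0),\qquad\sum_k(f'_k)^2=gF .
\end{equation}

There are only finitely many possibilities for $(\ell,\beta,w)$. For each of them, let $U$ be the open semialgebraic set of those $f'\in\cL_w$ for which $\dim\cN(f')\le5\ell^2$. Every level set of the map $f'\mapsto\sum(f'_k)^2$ in $U$ has dimension at most $5\ell^2$, because the tangent spaces of any submanifold of the level set lie in the spaces $\cN(f')$. Hence the triples $(g,O,f')$ with $f'\in U$ and $\sum(f'_k)^2=gF$ form a semialgebraic set of dimension at most
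$$
\dim G+\tfrac12m(m-1)+5\ell^2\le\dim G+6m^2 .
$$
By (\ref{normalform}) and Lemma \ref{degenerate}, the images of these finitely many sets under $(g,O,f')\mapsto g^{-1}O\cdot(f',0)$ cover $\Sigma_m(F)\setminus\{0\}$. This proves Theorem \ref{sos}.\qed

\begin{remark}\label{signs}
For every skew-symmetric $q\times q$ matrix $\omega(x)$ of linear forms in $x\in\RR^p$ one has
$$
\sum_j(x_1y_j)\Bigl(\sum_{j'}\omega_{jj'}(x)y_{j'}\Bigr)=0 .
$$
Thus, if the span of the forms $f_k$ contains $x_1y_1,\dots,x_1y_q$, the unrestricted linearized equation has a space of solutions of dimension at least $p\binom q2$. Writing each product as a difference of two squares, we also see that Theorem \ref{sos} fails over $\CC$, and fails for signed sums of squares over $\RR$: take $p=q$ and $m=2q$. Positivity enters our proof through the orthonormal basis chosen in Step 3.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proofmain}

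{\bf Step 1. Parametrizing cones.} Fix $N$, and let $d=(d_{lk})_{1\le k<l\le r}$ be a system of non-negative integers with $r+\sum d_{lk}=N$. There are finitely many such systems. Let $E_{lk}$ be the Euclidean space $\RR^{d_{lk}}$, and consider collections $c$ of bilinear maps
$$
E_{lk}\times E_{kj}\to E_{lj},\quad(A,B)\mapsto AB,\qquad j<k<l .
$$
For $X\in E_{lj}$ and $B\in E_{kj}$, define $X*B\in E_{lk}$ by $\langle X*B,A\rangle=\langle X,AB\rangle$. Let $Z_d$ be the real algebraic set of those $c$ that satisfy
\begin{align}
|AB|^2&=|A|^2|B|^2&&\hbox{for }j<k<l,\label{norm}\\
\langle AB,A'B'\rangle&=\langle A,A'(B'*B)\rangle&&\hbox{for }j<k<k'<l,\label{cross}
\end{align}
for all $A\in E_{lk}$, $B\in E_{kj}$, $A'\in E_{lk'}$, $B'\in E_{k'j}$. For $c\in Z_d$, let $\Omega(c)\subset\RR^r\oplus\bigoplus E_{lk}=\RR^N$ be the set of points with components
$$
z_{ll}=t_l^2+\sum_{j<l}|T_{lj}|^2,\qquad z_{lk}=t_kT_{lk}+\sum_{j<k}T_{lj}*T_{kj},
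$$
where $t_l>0$ and $T_{lk}\in E_{lk}$. These sets form a family with base $Z_d$.

\begin{proposition}\label{param}
Every homogeneous cone in $\RR^N$ is linearly equivalent to $\Omega(c)$ for some $d$ and some $c\in Z_d$. Furthermore, $\dim Z_d\le6N^2$ for all $d$.
\end{proposition}

\begin{proof}
Give the spaces $V_{lk}$ of Theorem \ref{ishi} the inner products $\langle A,A'\rangle:=n_l^{-1}\tr(AA'^T)$, and identify them isometrically with the spaces $E_{lk}$. By (i), matrix multiplication defines a collection $c$, and by (ii) we have $X*B=XB^T$. By (iii), $AA^T=|A|^2I_{n_l}$, which implies (\ref{norm}). Both sides of (\ref{cross}) equal $n_l^{-1}\tr(ABB'^TA'^T)$. Hence $c\in Z_d$. The formulas defining $\Omega(c)$ describe the blocks of $TT^T$, so the first statement follows.

Now assume that $Z_d$ is non-empty. For $j<l$, let $c_{lj}$ be the part of $c$ consisting of the maps with values in $E_{lj}$. It is encoded by the map
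$$
\bigl((A_k)_k,(B_k)_k\bigr)\mapsto\sum_kA_kB_k\in E_{lj},
$$
where $k$ runs over the indices with $j<k<l$ and $d_{lk}d_{kj}\ne0$. For these indices, (\ref{norm}) gives $d_{lk}\le d_{lj}$ and $d_{kj}\le d_{lj}$. Thus $c_{lj}$ is a tuple of $m=d_{lj}$ bilinear forms of the kind considered in Theorem \ref{sos}. By (\ref{norm}) and (\ref{cross}), the sum of the squares of these forms is
$$
\Bigl|\sum_kA_kB_k\Bigr|^2=\sum_k|A_k|^2|B_k|^2+2\sum_{k<k'}\langle A_k,A_{k'}(B_{k'}*B_k)\rangle .
$$
The right-hand side involves only the parts $c_{lk}$ and $c_{k'j}$, and both $l-k$ and $k'-j$ are less than $l-j$.

We therefore choose the parts $c_{lj}$ one at a time, in order of increasing $l-j$. By Theorem \ref{sos}, once the earlier parts are fixed, $c_{lj}$ ranges over a set of dimension at most
$$
6d_{lj}^2+\sum_k(d_{lk}^2+d_{kj}^2)\le6d_{lj}^2+d_{lj}\sum_k(d_{lk}+d_{kj})\le6d_{lj}^2+d_{lj}(N-d_{lj})\le6Nd_{lj}.
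$$
Summing over all pairs $j<l$, we obtain $\dim Z_d\le6N^2$.
\end{proof}

Let $\{K_t\}_{t\in T}$ be a family of pairwise inequivalent homogeneous cones in $\RR^N$. The pairs $(t,c)$ for which $K_t$ is linearly equivalent to $\Omega(c)$ form a semialgebraic subset of $T\times\bigsqcup_dZ_d$. It projects onto $T$, and its projection to the second factor is injective. Hence $\dim T\le6N^2$, which is the upper bound in Theorem \ref{cones}.

\medskip
{\bf Step 2. The upper bound for domains.} Let $S(\Omega,h)\subset\CC^k\times\CC^{n-k}$ be a homogeneous Siegel domain. By Lemma \ref{coneover}, $K(\Omega,h)$ is a homogeneous cone of dimension $N=2n-k+1\le2n$. By Proposition \ref{param}, it equals $g\Omega(c)$ for some $g\in\GL_N(\RR)$ and $c\in Z_d$. Thus
$$
S(\Omega,h)=\{(z,w)\in\CC^k\times\CC^{n-k}:(1,w,\Im z)\in g\Omega(c)\}.
$$
As $k,d,g,c$ vary, the sets on the right form a family with at most
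$$
\max_{N\le2n}\,(N^2+6N^2)=28n^2
$$
parameters. This proves the second statement of Theorem \ref{main}. The correspondence argument at the end of Step 1, with equality of sets in place of linear equivalence, now gives $\mu(n)\le28n^2$.

\medskip
{\bf Step 3. Domains of rank two.} For the lower bound we use the classical Siegel domains over the Lorentz cone
$$
\Lambda:=\{(x_1,x_2,v)\in\RR\times\RR\times\RR^p:\ x_2>0,\ x_1x_2>|v|^2\}
$$
(cf.~\cite{P-S}). Let $\FF$ be $\RR$ or $\CC$. Denote by $\Phi_\FF$ the real algebraic set of maps $\varphi:\RR^p\times\FF^q\to\FF^m$ that are $\RR$-linear in the first argument, $\FF$-linear in the second, and satisfy
$$
|\varphi(v,u)|^2=|v|^2|u|^2 .
$$
For $\varphi\in\Phi_\FF$, define a quadratic map $h_\varphi$ on $\FF^m\times\FF^q$ by
$$
h_\varphi(u_1,u_2):=(|u_1|^2,|u_2|^2,\eta),\quad\hbox{where}\quad\langle\eta,v\rangle=\Re\langle u_1,\varphi(v,u_2)\rangle\ \hbox{ for all }v\in\RR^p .
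$$
The map $h_\varphi$ determines $\varphi$. Since $|\eta|\le|u_1||u_2|$, it sends non-zero vectors to $\overline\Lambda\setminus\{0\}$. Condition (\ref{assoc}) holds for the pairs
\begin{equation}\label{scal}
A(x_1,x_2,v)=(\sigma_1^2x_1,\sigma_2^2x_2,\sigma_1\sigma_2v),\qquad B(u_1,u_2)=(\sigma_1u_1,\sigma_2u_2),
\end{equation}
with $\sigma_1,\sigma_2>0$. Since $\Re\langle\varphi(\xi,u),\varphi(v,u)\rangle=\langle\xi,v\rangle|u|^2$, it also holds for the pairs
\begin{equation}\label{unip}
\begin{aligned}
A(x_1,x_2,v)&=(x_1+2\langle v,\xi\rangle+|\xi|^2x_2,\ x_2,\ v+x_2\xi),\\
B(u_1,u_2)&=(u_1+\varphi(\xi,u_2),u_2),
\end{aligned}
\end{equation}
with $\xi\in\RR^p$. These maps $A$ preserve $\Lambda$ and generate a transitive group, so $(\Lambda,h_\varphi)$ is transitive. For $\FF=\CC$ we obtain a homogeneous Siegel domain $D_\varphi:=S(\Lambda,h_\varphi)$ of dimension $p+2+m+q$.

\begin{lemma}\label{submersion}
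If $p=2q$ and $m\ge q^2$, then $\dim\Phi_\CC\ge4mq^2-2q^4-q^3$.
\end{lemma}

\begin{proof}
The map $\varphi\mapsto|\varphi|^2$ is defined on a space of real dimension $4mq^2$. Its values are real polynomials that are quadratic in $v$ and Hermitian in $u$, and such polynomials form a space of dimension $q(2q+1)q^2$. It suffices to find a point of $\Phi_\CC$ where this map is a submersion.

Identify $\RR^p$ with $\CC^q$, and let $\varphi_0$ have the $q^2$ components $v_iu_j$, the remaining components being zero. Then $\varphi_0\in\Phi_\CC$. The differential at $\varphi_0$ is
$$
\delta\mapsto2\Re\sum_{i,j}\bar v_i\bar u_j\,\delta_{ij}(v,u),
$$
where each $\delta_{ij}$ is an arbitrary complex linear combination of the monomials $v_{i'}u_{j'}$ and $\bar v_{i'}u_{j'}$. Every polynomial in the target is the real part of a complex linear combination of the monomials $\bar v_iv_{i'}\bar u_ju_{j'}$ and $\bar v_i\bar v_{i'}\bar u_ju_{j'}$. Hence the differential is surjective.
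\end{proof}

\medskip
{\bf Step 4. The lower bound for domains.} For $n\ge9$ take
$$
q:=\lfloor\sqrt n\rfloor-2,\qquad p:=2q,\qquad m:=n-3q-2 .
$$
The domains $D_\varphi$ then lie in $\CC^n$. We have $m\ge q^2$, and both $m$ and $q^2$ are $n-O(\sqrt n)$. By Lemma \ref{submersion},
$$
\dim\Phi_\CC\ge2n^2-O(n^{3/2}).
$$

By Theorem \ref{kmo}, the domains $D_\varphi$ and $D_{\varphi'}$ are biholomorphic exactly when $Ah_\varphi(w)=h_{\varphi'}(Bw)$ for some $A\in G(\Lambda)$ and $B\in\GL_{m+q}(\CC)$. This is a semialgebraic equivalence relation on $\Phi_\CC$. Fix $\varphi$. Then the pair $(A,B)$ determines $\varphi'$. Moreover, $|Bw|^2$ is the sum of the first two components of $Ah_\varphi(w)$, so for a given $A$ the matrix $B$ lies in a single coset of the unitary group. Every equivalence class therefore has dimension at most
$$
(p+2)^2+(m+q)^2\le n^2 .
$$
A semialgebraic set of representatives has dimension at least $n^2-O(n^{3/2})$, and it is the base of a family of pairwise non-biholomorphic homogeneous Siegel domains. This proves Theorem \ref{main}.\qed

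\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

It remains to prove the lower bound in Theorem \ref{cones}. We use the construction of Step 3 in Section \ref{proofmain} with $\FF=\RR$. For $N\ge9$ take
$$
p=q:=\lfloor\sqrt N\rfloor-2,\qquad m:=N-2q-3\ge q^2 .
$$
By Lemma \ref{coneover}, $K_\varphi:=K(\Lambda,h_\varphi)$ is a homogeneous cone in $\RR^N$ for every $\varphi\in\Phi_\RR$. It determines $\varphi$, because its fibre over the point $(t,u)=(1,u)$ is $h_\varphi(u)+\Lambda$.

Consider again the map $\varphi_0$ with components $v_iu_j$ and zeros. Every biquadratic monomial is the product of one of these components and a bilinear form. Hence $\varphi\mapsto|\varphi|^2$ is a submersion at $\varphi_0$, and
\begin{equation}\label{realdim}
\dim\Phi_\RR\ge mq^2-\tfrac14q^2(q+1)^2=\tfrac34N^2-O(N^{3/2}).
\end{equation}

To bound the equivalence classes, recall the characteristic function
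$$
\chi_K(z):=\int_{K^*}e^{-\langle z,\zeta\rangle}d\zeta
$$
of a cone $K$ with dual cone $K^*$. It satisfies $\chi_{gK}(gz)=|\det g|^{-1}\chi_K(z)$ for all $g\in\GL_N(\RR)$, and the Hessian of $\log\chi_K$ is positive definite (see \cite{V} or \cite[Chapter I]{FK}).

Let $e\in K_\varphi$ be the point with $t=1$, $u=0$, $x=(1,1,0)$. For $z=(t,u,x)\in K_\varphi$, set
$$
(y_1,y_2,y_3):=x/t-h_\varphi(u)/t^2\in\Lambda,\qquad\sigma_1^2:=y_1-|y_3|^2/y_2,\qquad\sigma_2^2:=y_2 .
$$
Apply to $e$, in turn, the automorphisms given by (\ref{scal}), by (\ref{unip}) with $\xi=y_3/y_2$, by the first map in (\ref{autK}) with $u_0=u/t$, and by dilation by $t$. The result is $z$, and computing determinants we find
$$
\chi_{K_\varphi}(z)=\chi_{K_\varphi}(e)\,t^{-N}\sigma_1^{-(m+q+2)}\sigma_2^{-(2q+2)} .
$$
Here $t^{-N}\sigma_1^{-(m+q+2)}\sigma_2^{-(2q+2)}$ depends on $\varphi$ only through $|y_3|^2=|v/t-\eta/t^2|^2$, which equals $|v|^2$ up to terms of order at least three at $e$. Thus the Hessian of $\log\chi_{K_\varphi}$ at $e$ is an inner product on $\RR^N$ that does not depend on $\varphi$.

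If $K_{\varphi'}=gK_\varphi$, then by homogeneity we may assume that $ge=e$, in which case $g$ preserves this inner product. So the maps $\varphi'$ for which $K_{\varphi'}$ is equivalent to a given $K_\varphi$ form a set of dimension at most $N(N-1)/2$. By (\ref{realdim}), a semialgebraic set of representatives has dimension at least $\frac14N^2-O(N^{3/2})$. This completes the proof of Theorem \ref{cones}.\qed

\end{document}
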